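\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=red, linkcolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Whitham equation with a general kernel]{Gradient blow-up and wave breaking for the Whitham equation with a general kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that large solutions of the Whitham equation develop an infinite slope in finite time for every even integrable kernel, and more generally for every even finite measure. No sign, monotonicity or regularity of the kernel is needed. The amplitude stays bounded in the mean square over time, uniformly in space. We also obtain breaking with a uniformly bounded amplitude when the kernel satisfies a Dini-type condition or belongs to $L^p$ for some $p>1$.
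\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the question of which dispersion laws allow a nonlinear wave to break. The Korteweg-de Vries equation does not allow it, and for this reason Whitham \cite{Wh1,Wh2} coupled the shallow water nonlinearity with an arbitrary linear dispersion:
\begin{equation}\label{eq:W}
\left\{\begin{aligned}
&\partial_t u+u\partial_x u+K*\partial_x u=0,\\
&u(0,x)=u_0(x).
\end{aligned}\right.
\end{equation}
Here $x\in\R$, the kernel $K$ is real and even, and
\begin{equation*}
c(\xi)=\int_\R e^{-\mathrm{i}x\xi}K(x)\,\diff x
\end{equation*}
is the phase velocity of linear waves. Gravity water waves correspond to $c(\xi)=(\tanh\xi/\xi)^{1/2}$. Their kernel is integrable and behaves like $|x|^{-1/2}$ at the origin.

Let $T$ be the maximal existence time of a smooth solution. We speak of \emph{gradient blow-up} if
\begin{equation}\label{eq:gb}
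T<\infty\quad\text{and}\quad \liminf_{t\to T^-}\ \inf_{x\in\R}\partial_xu(t,x)=-\infty,
\end{equation}
and of \emph{wave breaking} if, in addition, $u$ is uniformly bounded on $[0,T)\times\R$.

The first breaking criterion is due to Seliger \cite{Se}. His argument was developed by Naumkin and Shishmarev \cite{NS} and made rigorous by Constantin and Escher \cite{CE}, for integrable kernels that are bounded and monotone on the half-line. See \cite{Le,CYY} for recent refinements. M{\ae}hlen and Xue \cite{MX} bounded the height and the lifespan of solutions when $K$ has an integrable derivative.

Unbounded kernels have been treated when they have a power singularity $|x|^{s-1}$, that is, when $c(\xi)$ behaves like $|\xi|^{-s}$ with $s>0$. Castro, C\'ordoba and Gancedo \cite{CCG} proved that the $C^{1+\delta}$ norm can blow up for $c(\xi)=|\xi|^{-s}$, $0<s<1$. Wave breaking was shown by Hur and Tao \cite{HT} for $s>1/2$, and by Hur \cite{Hu} for $s>1/3$ and for the water wave kernel. Shorter proofs for $s>2/5$ are given in \cite{SW}, in \cite{SSWZ} for Bessel potentials, and in \cite{BNR} for an abstract class of operators. The widest range was reached by Oh and Pasqualotto \cite{OP}. They constructed breaking solutions whenever $c$ is a smooth symbol of order $-s<0$ at high frequencies. For $s\le 1/3$ their data are selected by a shooting argument, in a set of positive codimension.

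All these results use quantitative smoothing: the operator $K*\partial_x$ has order strictly less than one. A general integrable kernel gives nothing of the kind. Its phase velocity may tend to zero arbitrarily slowly, its group velocity may be unbounded, and the kernel itself may be unbounded on every interval. The dispersive term then need not be small compared with the nonlinear term on any of the self-similar Burgers profiles used in \cite{OP}. To our knowledge, it was not known whether such a kernel could prevent singularities altogether.

We show that it cannot. Gradient blow-up occurs for every even finite measure $K$, under an explicit condition which involves $K$ only through its total variation and involves no derivative of $u_0$. The main new estimate is a maximum principle in the mean square along arbitrary curves (Proposition \ref{prop:trace}). We then prove wave breaking, with a uniform bound on the amplitude, for two large classes of kernels.

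\medskip
{\bf Notations.} For a finite signed measure $K$ we write $\kappa=|K|(\R)$ for its total variation, so that $\kappa=\|K\|_{L^1}$ if $K$ is a function. We set
\begin{equation*}
\omega(h)=\sup_{|y|\le h}|K(\cdot+y)-K|(\R)\le 2\kappa .
\end{equation*}
For a function $g$ on $\R$ we put $\osc g=\sup g-\inf g$ and
\begin{equation*}
\Delta_hg(x)=g(x+h)+g(x-h)-2g(x).
\end{equation*}
The Fourier multiplier with symbol $c$ is denoted by $c(D)$. All solutions are real-valued.

\section{Main results}

\subsection{The case of a finite measure}
The steepness of the datum is measured by its mean drop across a point $x_0$ at a scale $h>0$:
\begin{equation}\label{eq:sigma}
\sigma=\frac1h\int_{x_0-h}^{x_0}u_0(x)\,\diff x-\frac1h\int_{x_0}^{x_0+h}u_0(x)\,\diff x .
\end{equation}

\begin{theorem}\label{th:1}
Let $K$ be an even finite measure and $u_0\in H^2(\R)$. Assume that, for some $x_0\in\R$, $h>0$ and $\delta\in(0,1/2]$,
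\begin{equation}\label{eq:crit}
\sigma>0\quad\text{and}\quad \delta\sigma^2\ge 30\,\kappa\osc u_0 .
\end{equation}
Then the solution of \eqref{eq:W} exhibits gradient blow-up at a time
\begin{equation}\label{eq:T}
T\le\frac{h}{(1-\delta)\sigma}.
\end{equation}
In particular, for every nonzero $\phi\in H^2(\R)$, the datum $\lambda\phi$ leads to gradient blow-up for all large $\lambda$, and its lifespan $T_\lambda$ satisfies
\begin{equation}\label{eq:lim}
\lim_{\lambda\to+\infty}\lambda T_\lambda=\big[-\inf_{x\in\R}\phi'(x)\big]^{-1}.
\end{equation}
\end{theorem}

The next result controls the amplitude of all solutions. For $t<T$ let
\begin{equation*}
M(t)=\sup_{[0,t]\times\R}|u|,\qquad S(t)=\sup_{[0,t]\times\R}|\partial_xu| .
\end{equation*}

\begin{theorem}\label{th:2}
Let $K$ be an even finite measure and $u_0\in H^2(\R)$. For all $t\in(0,T)$,
\begin{equation}\label{eq:rms}
\sup_{x\in\R}\bigg(\frac1t\int_0^tu(t',x)^2\,\diff t'\bigg)^{1/2}\le\|u_0\|_{L^\infty}+6\kappa,
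\end{equation}
and for every integer $k\ge1$,
\begin{equation}\label{eq:amp}
M(t)\le 2\|u_0\|_{L^2}+\|u_0'\|_{L^\infty}+2^{-k}S(t)+2\bigg(\sum_{j=1}^k\omega(2^{-j})^{1/2}\bigg)^2 .
\end{equation}
Consequently $M(t)\le C(u_0,\kappa)\log^2(2+S(t))$. If moreover
\begin{equation}\label{eq:dini}
\sum_{j\ge1}\omega(2^{-j})^{1/2}<\infty,
\end{equation}
then $u$ is bounded on $[0,T)\times\R$. In that case every finite time singularity, and in particular the one of Theorem \ref{th:1}, is a wave breaking.
\end{theorem}

\begin{remark}
Theorem \ref{th:1} applies to every continuous even phase velocity that is convex on $(0,\infty)$ and tends to zero, however slowly, since $K\in L^1$ by P\'olya's criterion. An example is $c(\xi)=1/\log\log(e^e+|\xi|)$. It also applies to $c(\xi)=\cos\xi$, for which the dispersion has order exactly one.
\end{remark}

\begin{remark}
Condition \eqref{eq:crit} is invariant under dilations of $u_0$, and with a strict inequality it is open in $L^\infty$. For instance, it holds for a smooth approximation of a rectangular hump of any height larger than $60\kappa$. After a dilation, the slope of this datum is as small as one likes. The constant $30$ cannot be replaced by an arbitrarily small one, because the water wave kernel admits smooth solitary waves \cite{EGW}.
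\end{remark}

\begin{remark}
If $K\in L^1$ is even and nonincreasing on $(0,\infty)$, then $\omega(h)=4\int_0^{h/2}K$. Hence \eqref{eq:dini} holds as soon as $K(x)\le C|x|^{-1}\big|\log|x|\big|^{-b}$ near the origin with $b>3$. This includes all integrable power singularities.
\end{remark}

\subsection{The case of an $L^p$ kernel}
Condition \eqref{eq:dini} may fail even for bounded kernels. For kernels in $L^p$ we construct breaking waves directly. We consider, more generally,
\begin{equation}\label{eq:c}
\partial_tu+u\partial_xu+c(D)\partial_xu=0,
\end{equation}
where $c$ is real, even and measurable, and
\begin{equation}\label{eq:order}
|\xi c(\xi)|\le C(1+|\xi|).
\end{equation}

\begin{theorem}\label{th:3}
Assume \eqref{eq:order} and that, for some $\theta\in(0,1/2]$,
\begin{equation}\label{eq:mean}
\int_{1\le|\xi|\le\Lambda}c(\xi)^2\,\diff\xi\le C\Lambda^{1-2\theta}\quad\text{for all }\Lambda\ge1 .
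\end{equation}
Then there is $u_0\in C_c^\infty(\R)$ whose solution to \eqref{eq:c} exhibits wave breaking, with
\begin{equation}\label{eq:rate}
\frac1{2(T-t)}\le-\inf_{x\in\R}\partial_xu(t,x)\le\|\partial_xu(t)\|_{L^\infty}\le\frac2{T-t}\quad\text{for }0\le t<T .
\end{equation}
In particular, \eqref{eq:W} has breaking solutions for every even $K\in L^1(\R)\cap L^p(\R)$ with $p>1$.
\end{theorem}

\begin{remark}
Theorem \ref{th:3} covers the dispersive symbols of \cite{OP}. It requires neither derivatives of $c$ nor pointwise decay.
\end{remark}

\begin{remark}\label{rem:gap}
If $K$ satisfies neither \eqref{eq:dini} nor \eqref{eq:mean}, we prove gradient blow-up together with \eqref{eq:rms} and the logarithmic bound of Theorem \ref{th:2}. We do not prove a uniform pointwise bound in that case.
\end{remark}

\section{Preliminaries}

Under \eqref{eq:order}, the operator $c(D)\partial_x$ maps $H^{m}$ to $H^{m-1}$, is skew-symmetric, and commutes with derivatives and mollifiers. It therefore drops out of all $H^m$ energy estimates, and the local theory of \eqref{eq:c} is the same as for the Burgers equation (see \cite{Ka,Sa}). For an integer $m\ge2$ and $u_0\in H^m$ there is a unique maximal solution $u\in C([0,T);H^m)\cap C^1([0,T);H^{m-1})$. It depends continuously on $u_0$, the time $T$ does not depend on $m$, and $\|u(t)\|_{H^2}$ is unbounded if $T<\infty$. All this applies to \eqref{eq:W}, for which $|c|\le\kappa$.

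\begin{lemma}\label{lem:cont}
The $L^2$ norm of $u$ is conserved, and
\begin{equation}\label{eq:en}
\begin{aligned}
\frac{\diff}{\diff t}\|\partial_xu\|_{L^2}^2&=-\int_\R(\partial_xu)^3\,\diff x,\\
\frac{\diff}{\diff t}\|\partial_x^2u\|_{L^2}^2&=-5\int_\R\partial_xu\,(\partial_x^2u)^2\,\diff x .
\end{aligned}
\end{equation}
If $T<\infty$, then \eqref{eq:gb} holds.
\end{lemma}

\begin{proof}
The identities follow by integration by parts for smooth solutions, and by approximation for $H^2$ solutions. If $T<\infty$ and $\partial_xu$ were bounded from below, they would bound $\|u(t)\|_{H^2}$ on $[0,T)$.
\end{proof}

The next two lemmas are needed only in Section \ref{sec:7}.

\begin{lemma}\label{lem:mult}
Assume \eqref{eq:order} and \eqref{eq:mean}. For $j\ge1$, $0<\ell\le1$ and $g\in H^{j+1}(\R)$,
\begin{equation*}
\|c(D)\partial_x^{j}g\|_{L^\infty}\le C\|g\|_{L^2}+C\ell^{\theta-\frac12}\big(\|\partial_x^{j}g\|_{L^2}+\ell\|\partial_x^{j+1}g\|_{L^2}\big).
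\end{equation*}
\end{lemma}

\begin{proof}
We estimate the $L^1$ norm of the Fourier transform. By \eqref{eq:order}, the frequencies $|\xi|\le1$ give the first term. For the other ones we apply the Cauchy-Schwarz inequality, together with
\begin{equation*}
\int_{|\xi|\ge1}\frac{c(\xi)^2}{1+\ell^2\xi^2}\,\diff\xi\le C\sum_{i\ge0}4^{-i}\big(2^i/\ell\big)^{1-2\theta}\le C\ell^{2\theta-1}.\qedhere
\end{equation*}
\end{proof}

We shall use the Gagliardo-Nirenberg inequality \cite{Ni} in the following form.

\begin{lemma}\label{lem:GN}
Let $0\le i\le m$ be integers, $m\ge 1$, and let $I$ be a half-line. For $g\in H^m(I)$,
\begin{equation*}
\|g^{(i)}\|_{L^{2m/i}(I)}\le C(m)\|g\|_{L^\infty(I)}^{1-i/m}\|g^{(m)}\|_{L^2(I)}^{i/m}.
\end{equation*}
If $I$ is an interval with $1\le|I|\le L$, the same holds with a constant $C(m,L)$ and with $\|g^{(m)}\|_{L^2(I)}+\|g\|_{L^\infty(I)}$ in place of $\|g^{(m)}\|_{L^2(I)}$.
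\end{lemma}

\section{Reformulation as a Hamilton-Jacobi equation}\label{sec:4}

In this section $u$ is a \emph{classical solution} of \eqref{eq:W} on $[0,\tau]$. By this we mean that $u\in C^1([0,\tau]\times\R)$ and that $u$ and $\partial_xu$ are bounded. An $H^2$ solution is classical on $[0,\tau]$ for every $\tau<T$. A \emph{characteristic} is a solution of $\dot\gamma=u(t,\gamma)$. There is one through each point of $[0,\tau]\times\R$, and it is defined on all of $[0,\tau]$.

Introduce the potential
\begin{equation*}
w(t,x)=\int_0^xu(t,y)\,\diff y-\int_0^t\Big(\frac12u^2+K*u\Big)(t',0)\,\diff t' .
\end{equation*}
It satisfies
\begin{equation}\label{eq:HJ}
\partial_xw=u,\qquad \partial_tw+\frac12u^2+K*u=0 .
\end{equation}
Hence, along any $C^1$ curve $\zeta$,
\begin{equation}\label{eq:action}
\frac{\diff}{\diff t}w(t,\zeta)=\dot\zeta u-\frac12u^2-K*u=\frac12\dot\zeta^2-\frac12(u-\dot\zeta)^2-K*u,
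\end{equation}
where $u$ and $K*u$ are evaluated at $(t,\zeta(t))$.

The following inequality plays the role of the Riccati equation for the slope. It is the usual semiconcavity computation for Hamilton-Jacobi equations \cite{CS}. For a classical solution it can be used in both time directions, an idea that appears in \cite{BCJS} and, for balance laws, in \cite{Da,MX}.

\begin{lemma}\label{lem:semi}
Let $\gamma$ be a characteristic and let $r\ge0$ be an affine function of $t$ on a subinterval of $[0,\tau]$. Then, on this subinterval,
\begin{equation}\label{eq:semi}
\frac{\diff}{\diff t}\big[(\Delta_{r(t)}w)(t,\gamma(t))\big]\le\dot r^2-\big(\Delta_{r(t)}(K*u)\big)(t,\gamma(t)).
\end{equation}
\end{lemma}

\begin{proof}
Add \eqref{eq:action} for $\gamma+r$ and $\gamma-r$, and subtract twice \eqref{eq:action} for $\gamma$. The term $-\frac12(u-\dot\zeta)^2$ is nonpositive on the first two curves and vanishes on $\gamma$. Moreover $\frac12(\dot\gamma+\dot r)^2+\frac12(\dot\gamma-\dot r)^2-\dot\gamma^2=\dot r^2$.
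\end{proof}

To use \eqref{eq:semi} one has to integrate $K*u$ along curves, and no pointwise bound on $u$ is available. We bound $u$ in the mean square on all translates of a curve at once. This quantity controls the convolution and is controlled in turn by the quadratic term in \eqref{eq:HJ}. Write $\langle g\rangle=\tau^{-1}\int_0^\tau g\,\diff t$ and, for $\zeta\in C^1([0,\tau])$,
\begin{equation*}
V(\zeta)=\langle\dot\zeta^2\rangle^{1/2},\qquad \N(\zeta)=\sup_{y\in\R}\big\langle u(\cdot,\zeta+y)^2\big\rangle^{1/2}<\infty .
\end{equation*}
Both are unchanged when $\zeta$ is translated. By Fubini's theorem and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:fub}
\big\langle|K*u|(\cdot,\zeta)\big\rangle\le\int_\R\big\langle|u|(\cdot,\zeta-y)\big\rangle\,\diff|K|(y)\le\kappa\N(\zeta).
\end{equation}

\begin{proposition}\label{prop:trace}
Let $u$ be a classical solution on $[0,\tau]$ and let $A=\|u_0\|_{L^\infty}$. Every $C^1$ curve $\zeta$ satisfies
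\begin{equation}\label{eq:trace}
\N(\zeta)\le2V(\zeta)+A+6\kappa,
\end{equation}
and every characteristic $\gamma$ satisfies
\begin{equation}\label{eq:speed}
V(\gamma)\le2A+8\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Set $d(x)=\tau^{-1}\big(w(0,x)-w(\tau,x)\big)$, which is bounded by \eqref{eq:HJ}. Let $A_1$ be the smallest number such that $A_1\ge A$ and $\sup d\le A_1^2/2$. Since $w(0,\cdot)$ is $A$-Lipschitz, every curve satisfies
\begin{equation}\label{eq:lip}
\big|w(0,\zeta(\tau))-w(0,\zeta(0))\big|\le\tau AV(\zeta).
\end{equation}

\underline{\bf Estimate of $\N(\zeta)$ in terms of $A_1$.} Write $V=V(\zeta)$ and $\N=\N(\zeta)$. We average the first identity in \eqref{eq:action} and use \eqref{eq:fub} and \eqref{eq:lip}:
\begin{equation*}
\frac12\big\langle u(\cdot,\zeta)^2\big\rangle\le(V+\kappa)\N+AV+d(\zeta(\tau))\le(V+\kappa)\N+A_1V+\frac12A_1^2 .
\end{equation*}
The same bound holds for each translate of $\zeta$, so the left-hand side may be replaced by $\N^2/2$. Thus
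\begin{equation*}
(\N-V-\kappa)^2\le(V+\kappa)^2+2A_1V+A_1^2\le(V+\kappa+A_1)^2,
\end{equation*}
which gives
\begin{equation}\label{eq:N1}
\N(\zeta)\le2V(\zeta)+2\kappa+A_1 .
\end{equation}

\underline{\bf Estimate of $A_1$.} Given $x\in\R$, let $\gamma$ be the characteristic with $\gamma(\tau)=x$, and let $V=V(\gamma)$. The second identity in \eqref{eq:action} and \eqref{eq:fub} give
\begin{equation*}
w(\tau,x)-w(0,\gamma(0))\ge\tau\Big(\frac12V^2-\kappa\N(\gamma)\Big).
\end{equation*}
By \eqref{eq:lip} and \eqref{eq:N1}, it follows that
\begin{equation}\label{eq:d}
\begin{aligned}
d(x)&\le(A+2\kappa)V-\frac12V^2+\kappa(2\kappa+A_1)\\
&\le\frac12(A+2\kappa)^2+\kappa(2\kappa+A_1).
\end{aligned}
\end{equation}
Either $A_1=A$, or $A_1^2=2\sup d$. In the second case \eqref{eq:d} yields
\begin{equation*}
(A_1-\kappa)^2\le(A+2\kappa)^2+5\kappa^2\le(A+3\kappa)^2 .
\end{equation*}
In both cases $A_1\le A+4\kappa$, and \eqref{eq:trace} follows from \eqref{eq:N1}.

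\underline{\bf Estimate of $V(\gamma)$.} We apply \eqref{eq:fub} and \eqref{eq:trace} to the constant curve $\zeta=x$ and obtain
\begin{equation*}
d(x)=\Big\langle\Big(\frac12u^2+K*u\Big)(\cdot,x)\Big\rangle\ge-\kappa(A+6\kappa).
\end{equation*}
The first line of \eqref{eq:d} now gives $\frac12V^2-(A+2\kappa)V\le2\kappa(A+6\kappa)$. Therefore
\begin{equation*}
(V-A-2\kappa)^2\le A^2+8A\kappa+28\kappa^2\le(A+6\kappa)^2,
\end{equation*}
which proves \eqref{eq:speed}.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:5}

\underline{\bf The bound \eqref{eq:T}.} Set $\nu=(1-\delta)\sigma$ and $\tau=h/\nu$. We argue by contradiction and suppose that
\begin{equation}\label{eq:contra}
\boxed{u\ \text{is a classical solution on}\ [0,\tau]}.
\end{equation}
For any constant $b$, the function $u(t,x+bt)-b$ is again a classical solution, with the same $\sigma$ and $\osc u_0$. We may therefore assume that $A=\|u_0\|_{L^\infty}=\frac12\osc u_0$.

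Let $\gamma$ be the characteristic with $\gamma(0)=x_0$, and let $r(t)=h-\nu t$. By \eqref{eq:sigma}, $(\Delta_{r}w)(t,\gamma)$ equals $-\sigma h$ at $t=0$. It vanishes at $t=\tau$, because $r(\tau)=0$. Integrating \eqref{eq:semi} and using \eqref{eq:fub}, we get
\begin{equation}\label{eq:5a}
\sigma h\le\tau\nu^2+\tau\kappa\big[\N(\gamma+r)+\N(\gamma-r)+2\N(\gamma)\big].
\end{equation}
Since $V(\gamma\pm r)\le V(\gamma)+\nu$, Proposition \ref{prop:trace} gives
\begin{equation*}
\N(\gamma)\le5A+22\kappa,\qquad \N(\gamma\pm r)\le5A+22\kappa+2\nu .
\end{equation*}
We insert these bounds in \eqref{eq:5a} and divide by $h=\nu\tau$:
\begin{equation}\label{eq:5b}
\delta\sigma=\sigma-\nu\le4\kappa+\frac{10\,\kappa\osc u_0}{\nu}+\frac{88\,\kappa^2}{\nu}.
\end{equation}
We have $\nu\ge\sigma/2$ and $\sigma\le\osc u_0$. Hence \eqref{eq:crit} implies $\kappa\le\delta\sigma/30\le\sigma/60$, and the right-hand side of \eqref{eq:5b} is at most
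\begin{equation*}
\Big(\frac4{30}+\frac{20}{30}+\frac{88}{900}\Big)\delta\sigma<\delta\sigma .
\end{equation*}
This rules out \eqref{eq:contra}. Thus $T\le\tau$, and \eqref{eq:gb} follows from Lemma \ref{lem:cont}.

\underline{\bf The limit \eqref{eq:lim}.} A nonzero $\phi\in H^2$ has a derivative that attains a negative minimum at some point $x_0$. Let $T_B=-1/\phi'(x_0)$, and let $\sigma_h$ be the mean drop of $\phi$ across $x_0$ at scale $h$. Then $h/\sigma_h\to T_B$ as $h\to0$. For fixed small $h$ and $\delta$, the datum $\lambda\phi$ satisfies \eqref{eq:crit} when $\lambda$ is large, so that $\lambda T_\lambda\le h/((1-\delta)\sigma_h)$. This proves $\limsup\lambda T_\lambda\le T_B$.

For the lower bound let $\varepsilon=1/\lambda$. The function $u^\varepsilon(t,x)=\varepsilon u(\varepsilon t,x)$ solves \eqref{eq:W} with kernel $\varepsilon K$ and datum $\phi$, and its lifespan is $\lambda T_\lambda$. Fix $t_0<T_B$, let $v\in C([0,t_0];H^2)$ be the Burgers solution with datum $\phi$, and set $g=u^\varepsilon-v$. While both solutions exist,
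\begin{equation*}
\frac{\diff}{\diff t}\|g\|_{L^2}^2=-\int_\R\partial_xv\,g^2\,\diff x-2\varepsilon\int_\R g\,K*\partial_xv\,\diff x,
\end{equation*}
so $\|g\|_{L^2}\le C\varepsilon$, with $C$ independent of $\varepsilon$. As long as $\|\partial_xg\|_{L^\infty}\le1$, the identities \eqref{eq:en} give $\|g\|_{H^2}\le C$, and hence
\begin{equation*}
\|\partial_xg\|_{L^\infty}\le C\|g\|_{L^2}^{1/4}\|\partial_x^2g\|_{L^2}^{3/4}\le C\varepsilon^{1/4}.
\end{equation*}
For small $\varepsilon$, a continuity argument and Lemma \ref{lem:cont} show that $\lambda T_\lambda>t_0$. This completes the proof. \qed

\section{Proof of Theorem \ref{th:2}}

The bound \eqref{eq:rms} is \eqref{eq:trace} for a constant curve. To prove \eqref{eq:amp}, fix $t<T$ and $t_1\in[0,t]$, and write $M=M(t)$ and $L=\|u_0'\|_{L^\infty}$.

\underline{\bf Estimates on $\Delta_hw$.} Let $h>0$ and $b=2\omega(h)M$. By the definition of $\omega$,
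\begin{equation*}
|\Delta_r(K*u)|\le b\quad\text{on }[0,t]\times\R,\quad\text{for }0\le r\le h .
\end{equation*}
We claim that
\begin{equation}\label{eq:6a}
\Delta_hw(t_1,x)\le Lh^2+2h\sqrt b\quad\text{for all }x\in\R .
\end{equation}
Let $\gamma$ be the characteristic with $\gamma(t_1)=x$. Suppose first that $t_1\sqrt b\ge h$. We integrate \eqref{eq:semi} over $[t_1-h/\sqrt b,t_1]$, with $r$ growing from $0$ to $h$, so that $\dot r^2=b$. This gives $\Delta_hw(t_1,x)\le2h\sqrt b$. Suppose next that $t_1\sqrt b<h$. We integrate \eqref{eq:semi} over $[0,t_1]$ with $r\equiv h$. Since $\Delta_hw(0,\cdot)\le Lh^2$, we obtain $\Delta_hw(t_1,x)\le Lh^2+bt_1\le Lh^2+h\sqrt b$. This proves \eqref{eq:6a}.

\underline{\bf Estimates on $u$.} We now sum over dyadic scales. (A dyadic summation also gives the amplitude bound for the Burgers-Hilbert equation in \cite{BN}.) Consider the one-sided averages
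\begin{equation*}
a_h^-(x)=\frac1h\int_{x-h}^xu(t_1,y)\,\diff y,\qquad a_h^+(x)=\frac1h\int_x^{x+h}u(t_1,y)\,\diff y .
\end{equation*}
They satisfy
\begin{equation*}
a_h^-(x)-a_{2h}^-(x)=\frac{\Delta_hw(t_1,x-h)}{2h},\qquad a_{2h}^+(x)-a_h^+(x)=\frac{\Delta_hw(t_1,x+h)}{2h}.
\end{equation*}
By \eqref{eq:6a}, both differences are at most $Lh/2+\sqrt{2\omega(h)M}$. We also have
\begin{equation*}
|a_1^\pm|\le\|u_0\|_{L^2},\qquad |u(t_1,\cdot)-a_h^\pm|\le\frac h2S(t).
\end{equation*}
We sum over $h=2^{-j}$, $1\le j\le k$. The averages $a^-$ bound $u$ from above, and the averages $a^+$ bound it from below. With $\Sigma=\sum_{j=1}^k\omega(2^{-j})^{1/2}$, we find
\begin{equation*}
|u(t_1,x)|\le\|u_0\|_{L^2}+\frac L2+2^{-k-1}S(t)+\sqrt{2M}\,\Sigma .
\end{equation*}
Taking the supremum over $(t_1,x)$ and using $\sqrt{2M}\,\Sigma\le M/2+\Sigma^2$, we obtain \eqref{eq:amp}.

The logarithmic bound follows from $\Sigma^2\le2\kappa k^2$ and the choice $k=\lceil\log_2(2+S(t))\rceil$. Under \eqref{eq:dini} we let $k\to\infty$ in \eqref{eq:amp}, which gives a bound independent of $t$. The last assertion follows from Lemma \ref{lem:cont}. \qed

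\section{Proof of Theorem \ref{th:3}}\label{sec:7}

Let $K\in L^1\cap L^p$, where we may assume $1<p\le2$. Then $c\in L^\infty\cap L^{p'}$ by the Hausdorff-Young inequality, and H\"older's inequality gives \eqref{eq:mean} with $\theta=1/p'$. It is therefore enough to prove the first assertion.

We follow the scheme of Oh and Pasqualotto \cite{OP}: we perturb a sufficiently flat self-similar Burgers solution and select its unstable Taylor coefficients by Brouwer's theorem. As in \cite{SW,SSWZ}, the nonlocal term along characteristics is estimated by interpolation, using energy estimates from which the dispersion drops out. In this way the symbol enters only through Lemma \ref{lem:mult}.

It suffices to find, for some $\varepsilon>0$, a bounded solution on $[-1,0)$ of
\begin{equation}\label{eq:eps}
\partial_tu+u\partial_xu=F,\qquad F=-\varepsilon c(D)\partial_xu,
\end{equation}
with $u(-1)\in C_c^\infty$ and satisfying \eqref{eq:rate} with $T=0$. Indeed, $\varepsilon^{-1}u(-1+t/\varepsilon,x)$ then solves \eqref{eq:c} and has the required properties with $T=\varepsilon$.

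Fix an even integer $n$ with $(n+1)\theta\ge3$. In this section we set
\begin{equation*}
N=n+3,\qquad\beta=\frac1{6n(N+1)},\qquad\tau=-t,\qquad\mu=\tau^{1/n},\qquad\ell=\tau\mu .
\end{equation*}
Note that
\begin{equation}\label{eq:scales}
\ell^\theta\le\mu^3\quad\text{and}\quad\int_{-1}^0\frac\mu\tau\,\diff t=n .
\end{equation}

Let $R\ge1$ and $0<\eta\le1/6$. For $a=(a_0,\dots,a_{n-1})$ in the cube $Q=[-\eta,\eta]^n$, put
\begin{equation*}
P_a(\alpha)=\alpha^n+\sum_{l=0}^{n-1}a_l\frac{\alpha^l}{l!},\qquad X_a(\alpha)=\int_0^\alpha\big(1+P_a(\alpha')\big)\,\diff\alpha' .
\end{equation*}
Since $1+P_a\ge(1+\alpha^n)/2$, the map $X_a$ is a diffeomorphism of $\R$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and define the datum by
\begin{equation*}
u(-1,X_a(\alpha))=-\alpha\chi(\alpha/R).
\end{equation*}
Let $X(t,\alpha)$ solve $\partial_tX=u(t,X)$ with $X(-1,\alpha)=X_a(\alpha)$, and set
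\begin{equation*}
J=\partial_\alpha X,\qquad Y=J+\tau\partial_tJ .
\end{equation*}
Then
\begin{equation}\label{eq:lag}
\partial_xu(t,X)=\frac{\partial_tJ}{J},\qquad\partial_t^2J=\partial_\alpha\big[F(t,X)\big],\qquad\partial_tY=\tau\partial_t^2J .
\end{equation}
For $t=-1$ and $|\alpha|\le R$ we have $\partial_tJ=-1$ and $Y=P_a$. We call $|\alpha|\le R\mu$ the inner region and $|\alpha|\ge R\mu$ the outer region. We shall follow the continuous functions
\begin{align*}
z_l(t)&=\mu^{l-n}\partial_\alpha^lY(t,0),\qquad0\le l\le n-1,\\
B(t)&=\max_{0\le l\le n}\ \sup_{|\alpha|\le R\mu}\mu^l\Big(\tau^{-1}\big|\partial_\alpha^l(J-\tau-\alpha^n)\big|+\big|\partial_\alpha^l(\partial_tJ+1)\big|\Big),\\
q(t)&=\sup_{|\alpha|\ge R\mu}\tau|\partial_xu(t,X)|,\\
E(t)&=\mu^{-1}\ell^{N-\frac12}\|\partial_x^Nu(t)\|_{L^2}.
\end{align*}
The vector $z=(z_0,\dots,z_{n-1})$ satisfies $z(-1)=a$.

The constants $R$, $E_0$, $\eta$, $\varepsilon$ will be chosen in this order. Below, $C$ depends only on $n$ and $\chi$, the constant $C_R$ depends also on $R$, and $C_*$ depends also on $R$, $E_0$ and $c$. None of them depends on $\eta$, $\varepsilon$, $a$ or the time. We assume that the solution exists on an interval $[-1,t_1]$ with $t_1<0$, and that on this interval
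\begin{equation}\label{eq:boot}
\boxed{z\in Q,\qquad B\le\beta,\qquad q\le1,\qquad E\le2E_0}.
\end{equation}
We are going to improve the last three bounds.

\underline{\bf Estimates in the inner region.} There, $B\le\beta$ gives
\begin{equation}\label{eq:J}
(1-\beta)\tau+\alpha^n\le J\le(1+\beta)\tau+\alpha^n,\qquad|\partial_tJ+1|\le\beta,
\end{equation}
and
\begin{equation}\label{eq:X}
|\partial_\alpha^jX|\le C_R\,\ell\mu^{-j}\quad\text{for }1\le j\le n+1 .
\end{equation}
By \eqref{eq:lag} and the formula $\partial_x^2u(t,X)=J^{-1}\partial_\alpha(\partial_tJ/J)$, we deduce that
\begin{equation}\label{eq:inner}
-(1+3\beta)\le\tau\partial_xu(t,X)\le0,\qquad\tau\ell\,|\partial_x^2u(t,X)|\le C_R .
\end{equation}
Together with $q\le1$, this shows that
\begin{equation}\label{eq:slope}
\tau\|\partial_xu(t)\|_{L^\infty}\le1+3\beta .
\end{equation}

\underline{\bf Estimates on $F$.} Since $3\beta\le1/n$, it follows from \eqref{eq:en} and \eqref{eq:slope} that $\|\partial_xu\|_{L^2}\le C_R\ell^{-1/2}$. The bound on $E$ gives $\|\partial_x^Nu\|_{L^2}\le2E_0\ell^{1/2-N}$. By interpolation,
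\begin{equation*}
\|\partial_x^ju\|_{L^2}\le C_*\ell^{\frac12-j}\quad\text{for }1\le j\le N .
\end{equation*}
Also $\|u\|_{L^2}\le C_R$. Lemma \ref{lem:mult} and \eqref{eq:scales} therefore yield
\begin{equation}\label{eq:F}
\|\partial_x^jF\|_{L^\infty}\le C_*\varepsilon\ell^{\theta-1-j}\le C_*\varepsilon\mu^3\ell^{-1-j}\quad\text{for }0\le j\le n+1 .
\end{equation}
In the inner region, the chain rule and \eqref{eq:X} bound $\partial_\alpha^{l+1}[F(t,X)]$ by $C_*\varepsilon\mu^3\ell^{-1}\mu^{-l-1}$. By \eqref{eq:lag}, this means that
\begin{equation}\label{eq:Jtt}
|\partial_\alpha^l\partial_tY|=\tau|\partial_\alpha^l\partial_t^2J|\le C_*\varepsilon\mu^{1-l}\quad\text{for }|\alpha|\le R\mu,\ 0\le l\le n .
\end{equation}

\underline{\bf Estimates on $q$.} For fixed $\alpha$, the function $v=\tau\partial_xu(t,X)$ solves
\begin{equation}\label{eq:ric}
\tau\partial_tv=-v-v^2+\tau^2\partial_xF(t,X),
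\end{equation}
and the last term is at most $C_*\varepsilon$ in absolute value by \eqref{eq:F}. A label with $|\alpha|\ge R$ is in the outer region from $t=-1$ on, and at that time $|v|\le C/(1+P_a)\le CR^{-n}$. A label with $0<|\alpha|<R$ enters the outer region when $|\alpha|=R\mu$, and at that time $|v|\le2R^{-n}$ by \eqref{eq:J}. In both cases $|v|\le\rho:=CR^{-n}$ on entry. Assume that $\rho\le1/2$ and $C_*\varepsilon<\rho/2$. Then the right-hand side of \eqref{eq:ric} is negative at $v=\rho$ and positive at $v=-\rho$. Hence
\begin{equation}\label{eq:q}
q\le\rho\le\frac12 .
\end{equation}

\underline{\bf Estimates on $E$.} The energy identity of order $N$ is
\begin{equation*}
\begin{aligned}
\frac12\frac{\diff}{\diff t}\|\partial_x^Nu\|_{L^2}^2={}&-\Big(N+\frac12\Big)\int_\R\partial_xu\,(\partial_x^Nu)^2\,\diff x\\
&-\sum_{j=2}^{N-1}\binom Nj\int_\R\partial_x^ju\,\partial_x^{N+1-j}u\,\partial_x^Nu\,\diff x .
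\end{aligned}
\end{equation*}
At a fixed time let $U(y)=\mu^{-1}u(t,\ell y)$. Then $U'=\tau\partial_xu$, $U''=\tau\ell\partial_x^2u$ and $E=\|U^{(N)}\|_{L^2}$. Our choice of $N$ and $\beta$ gives
\begin{equation*}
\Big(N+\frac12\Big)(1+3\beta)+\frac1n-\Big(1+\frac1n\Big)\Big(N-\frac12\Big)=3\beta\Big(N+\frac12\Big)-\frac3{2n}\le-\frac1n .
\end{equation*}
Using \eqref{eq:slope}, we thus obtain
\begin{equation}\label{eq:E1}
\tau\frac{\diff E}{\diff t}\le-\frac En+C\sum_{j=2}^{N-1}\big\|U^{(j)}U^{(N+1-j)}\big\|_{L^2}.
\end{equation}
Let $I=\ell^{-1}X(t,[-R\mu,R\mu])$. By \eqref{eq:J}, $1\le|I|\le C_R$.

On each of the two half-lines that form $\R\setminus I$ we have $|U'|\le\rho$. We apply Lemma \ref{lem:GN} there with $g=U'$ and $m=N-1$. The two factors in \eqref{eq:E1} are derivatives of $g$ whose orders add up to $m$, so H\"older's inequality gives
\begin{equation*}
\big\|U^{(j)}U^{(N+1-j)}\big\|_{L^2(\R\setminus I)}\le C\rho E .
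\end{equation*}
On $I$ we have $|U''|\le C_R$ by \eqref{eq:inner}, and we apply Lemma \ref{lem:GN} with $g=U''$ and $m=N-2$. The orders now add up to $m-1$, and $L^{2m/(m-1)}(I)\subset L^2(I)$. Hence
\begin{equation*}
\big\|U^{(j)}U^{(N+1-j)}\big\|_{L^2(I)}\le C_R(1+E)^{1-\frac1{N-2}} .
\end{equation*}
We fix $R$ so large that $\rho\le1/2$ and that the total contribution of $\R\setminus I$ to \eqref{eq:E1} is at most $E/(2n)$. Then
\begin{equation}\label{eq:E2}
\tau\frac{\diff E}{\diff t}\le-\frac E{2n}+C_R(1+E)^{1-\frac1{N-2}} .
\end{equation}
Next we fix $E_0$, depending only on $n$, $\chi$ and $R$, so that the right-hand side of \eqref{eq:E2} is negative at $E=E_0$ and so that $E(-1)\le E_0$ for all $a\in[-1/6,1/6]^n$. It follows that
\begin{equation}\label{eq:E}
E\le E_0 .
\end{equation}

\underline{\bf Estimates on $B$.} A label that is in the inner region at time $t$ was there at all earlier times. We integrate \eqref{eq:Jtt} in time, using \eqref{eq:scales} and the fact that $\mu$ decreases. For $|\alpha|\le R\mu$ and $0\le l\le n$ this gives
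\begin{equation*}
\big|\partial_\alpha^l(\partial_tJ+1)\big|\le C_*\varepsilon\mu^{-l},\qquad\big|\partial_\alpha^n(Y-\alpha^n)\big|\le C_*\varepsilon .
\end{equation*}
Since $z\in Q$, Taylor's formula at $\alpha=0$ then yields
\begin{equation*}
\big|\partial_\alpha^l(Y-\alpha^n)\big|\le(C_R\eta+C_*\varepsilon)\tau\mu^{-l}.
\end{equation*}
As $J-\tau-\alpha^n=(Y-\alpha^n)-\tau(\partial_tJ+1)$, we conclude that
\begin{equation}\label{eq:B}
B\le C_R\eta+C_*\varepsilon\le\frac\beta2,
\end{equation}
if we choose first $\eta$ and then $\varepsilon$ small enough. In the same way, $B(-1)\le C_R\eta\le\beta/2$.

\underline{\bf Estimates on $z$.} By \eqref{eq:Jtt},
\begin{equation*}
\Big|\tau\dot z_l-\frac{n-l}nz_l\Big|=\mu^l\big|\partial_\alpha^l\partial_tY(t,0)\big|\le C_*\varepsilon .
\end{equation*}
We fix $\varepsilon$ so small that the previous requirements hold and $C_*\varepsilon<\eta/n$. Then
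\begin{equation}\label{eq:out}
z_l\dot z_l>0\quad\text{whenever }|z_l|=\eta .
\end{equation}

\underline{\bf The choice of $a$.} The bounds \eqref{eq:q}, \eqref{eq:E} and \eqref{eq:B} hold at $t=-1$ and improve those in \eqref{eq:boot}. By continuity, \eqref{eq:boot} remains valid at negative times as long as the solution exists and $z$ stays in $Q$. By \eqref{eq:slope} and Lemma \ref{lem:cont}, the solution cannot cease to exist at a negative time while $z$ stays in $Q$.

Suppose that for every $a\in Q$ the curve $z$ reaches $\partial Q$ at a first time $t(a)\in[-1,0)$. By \eqref{eq:out}, it is outside $Q$ immediately afterwards. Continuous dependence on the datum then shows that $t(a)$ is continuous in $a$. Thus $a\mapsto z(t(a))$ is a continuous map from $Q$ to $\partial Q$ that is the identity on $\partial Q$. This contradicts Brouwer's theorem.

Hence there is $a\in Q$ for which the solution exists on $[-1,0)$ and satisfies \eqref{eq:boot} there. By \eqref{eq:F} we have $\|F\|_{L^\infty}\le C_*\varepsilon\mu^2/\tau$, which is integrable on $[-1,0)$. Integrating \eqref{eq:eps} along characteristics shows that $u$ is bounded. Finally, \eqref{eq:J} at $\alpha=0$ and \eqref{eq:slope} give
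\begin{equation*}
\frac12\le\frac{1-\beta}{1+\beta}\le-\tau\partial_xu(t,X(t,0))\le\tau\|\partial_xu(t)\|_{L^\infty}\le2,
\end{equation*}
which is \eqref{eq:rate}. \qed

\section{Final comments}

Section \ref{sec:4} and the first step of Section \ref{sec:5} use neither the symmetry of $K$ nor any decay of $u$. Under \eqref{eq:crit}, there is therefore no classical solution on $[0,h/((1-\delta)\sigma)]$ for any finite measure $K$, even or not. The same conclusion holds for periodic data and for bores.

The point left open is the one in Remark \ref{rem:gap}. It would be interesting to know whether the logarithmic growth permitted by Theorem \ref{th:2} actually occurs for some integrable kernel.

\end{document}
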